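\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\DT}{\mathrm{DT}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Counting curves in polynomial time]{Counting curves on toric Calabi--Yau threefolds in~polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gromov--Witten, Donaldson--Thomas and Gopakumar--Vafa invariants of any fixed smooth toric Calabi--Yau threefold can be computed in time polynomial in the degree and the genus. The topological vertex, summed directly, needs $e^{\Theta(\sqrt d)}$ terms to reach degree $d$. We also obtain a polynomial time algorithm in the refined theory, for the $K$-theoretic Nekrasov partition functions of conformal linear quivers of any rank and length.
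\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Toric Calabi--Yau threefolds are the usual testing ground for higher genus enumerative geometry, because their curve counts are known in all genera and all degrees. They are given by the topological vertex \cite{AKMV,ORV,MNOP,LLLZ,MOOP}, and also by the topological recursion on the mirror curve \cite{BKMP,EO,FLZ}.

Neither description is efficient as it stands. The first is a sum over partitions, whose number grows faster than any power of the degree. The second reaches genus $g$ only through correlators in about $g$ variables. In this paper we ask whether this cost is intrinsic to the invariants, and show that it is not.

\subsection{Curve counts and partition functions}

Let $X$ be a smooth quasi-projective toric Calabi--Yau threefold with $\sv\geq1$ fixed points. Its invariants are defined by localization with respect to the torus that preserves the volume form. They are all encoded in a single series
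\[
Z_X(q,Q)=1+\sum_{\beta\neq0}Z_\beta(q)\,Q^\beta ,
\]
where $\beta$ runs over curve classes and the $Z_\beta$ are rational functions. The Donaldson--Thomas, Gromov--Witten and Gopakumar--Vafa invariants are read off from
\begin{align}
\sum_{n,\beta}\DT_{n,\beta}\,(-q)^nQ^\beta&=Z_X(q,Q)\prod_{k\geq1}(1-q^k)^{-k\sv},\label{eq:DT}\\
\sum_{g,\,\beta\neq0}\GW_{g,\beta}\,u^{2g-2}Q^\beta&=\log Z_X(e^{iu},Q),\label{eq:GW}\\
\sum_{g,\,\beta\neq0}\ \sum_{k\geq1}\frac{n_{g,\beta}}{k}\,(2-q^k-q^{-k})^{g-1}Q^{k\beta}&=\log Z_X(q,Q).\label{eq:GV}
\end{align}
For the threefolds that engineer gauge theories, $Z_X$ has a two-parameter refinement, given by Nekrasov's instanton partition function \cite{Ne,IKV,Ta}. This is again a sum over partitions.

\subsection{Polynomial time}

Fix an ample divisor $H$ on $X$, and call $d=H\cdot\beta$ the degree of $\beta$. We judge a formula by the time that it takes to evaluate it, in the spirit of \cite{Wi,Pak}.

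\begin{defin}
The invariants of $X$ are \emph{computable in polynomial time} if there are deterministic algorithms that compute $\GW_{g,\beta}$ and $n_{g,\beta}$ exactly in $(d+g)^{O(1)}$ bit operations, and $\DT_{n,\beta}$ in $(d+|n|)^{O(1)}$ bit operations.
\end{defin}

Fast methods exist for special threefolds. For strip geometries, $Z_X$ is an explicit product \cite{IK}. For pure gauge theories, the blowup equations of Nakajima and Yoshioka \cite{NY1,NY2} give a recursion in the instanton number, and an extension to general toric geometries was conjectured in \cite{HSW}. For local $\PP^2$ and some other examples one can integrate the holomorphic anomaly equation, fixing its ambiguity by the conifold gap \cite{HKR,LP,Br}; this relies on the boundary conditions being sufficient for the geometry at hand.

There are also recursions of the type found by Zamolodchikov \cite{Za}. They have been established for Virasoro blocks and rank two gauge theories \cite{FL,Ya,CCY}, and for four-dimensional theories with one gauge group of higher rank \cite{Po,SB}. To our knowledge, no polynomial time algorithm has been published for a general toric Calabi--Yau threefold.

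\subsection{Our main results}

We prove that \emph{the invariants of every smooth quasi-projective toric Calabi--Yau threefold are computable in polynomial time} (Theorem~\ref{t:main}). More precisely, if $X$ contains $\se$ compact invariant curves, then the whole table of Gopakumar--Vafa invariants up to degree $d$, in all genera, is computed in time $d^{O(\se)}$. There is no restriction on the genus of the mirror curve, and no conjecture is used.

The reason is that the truncation of $Z_X$ to degree $d$ is a coefficient of one explicit determinant of size $3\sv d$ (Theorem~\ref{t:det}). The idea that the vertex is a free fermion state is due to \cite{ADKMV}. It was proved in \cite{WYZ}, and the corresponding gluing rule was studied in \cite{DZ}. What we need is a finite-dimensional version with entries of controlled size, which we prove directly.

The refined theory has no such determinant at our disposal. We show nevertheless that \emph{for a conformal linear quiver of any fixed rank and length, the coefficients of the $K$-theoretic Nekrasov partition function are computable in polynomial time, as rational functions of all the parameters} (Theorem~\ref{t:ref}). These are the refined partition functions of the threefolds with a rectangular toric polygon. For this we prove a closed recursion of Zamolodchikov type for all these quivers.

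Two limitations should be stated. The exponents grow with the threefold, so we do not obtain a polynomial bound when $X$ is part of the input. Moreover, the refined result does not cover all toric threefolds.

\subsection{Outline of the argument}

In Section~\ref{s:geom} we recall the vertex formula and the facts from computer algebra that we use. In Section~\ref{s:det} we write the vertex as a maximal minor of a fixed matrix, glue the vertices with the Cauchy--Binet formula, and deduce the first result.

Sections~\ref{s:pole} and~\ref{s:rec} treat the refined theory and do not depend on Section~\ref{s:det}. We first locate the poles of the instanton sums and show that their residues are again instanton sums. Many singular terms cancel at each pole. We handle this by enlarging the family of sums until the residue can be taken term by term. We then determine the behaviour at infinity, which closes the recursion. Section~\ref{s:ex} contains some examples.

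\section{The geometry}\label{s:geom}

\subsection{Toric graphs}

The toric graph of $X$ has a trivalent vertex for each fixed point, an edge $e$ for each compact invariant curve $C_e$, and a leg for each non-compact invariant curve through a fixed point. There are $\se$ edges and $3\sv-2\se$ legs. We assume that $\se\geq1$, since otherwise $Z_X=1$.

We orient each edge, and we number the half-edges at each vertex $1,2,3$ in the cyclic order given by the toric diagram. We write $Q_e=Q^{[C_e]}$. Since $H\cdot C_e\geq1$, a monomial $\prod Q_e^{d_e}$ of degree at most $d$ has $\sum d_e\leq d$.

\subsection{The topological vertex}

We follow \cite{Mac} for partitions and Schur functions. We denote by $\lambda^t$ the transpose of $\lambda$, and we put $c(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$.

\begin{defin}
Let $\xi_\nu$ be the alphabet $(q^{\,i-1/2-\nu_i})_{i\geq1}$. The \emph{vertex} is
\[
C(\lambda,\mu,\nu)=s_\nu(\xi_\varnothing)\sum_\eta s_{\lambda^t/\eta}(\xi_\nu)\,s_{\mu/\eta}(\xi_{\nu^t})\ \in\ \QQ(q^{1/2}).
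\]
Given a partition $\lambda_e$ for each edge, we attach $\lambda_e$ to the tail of $e$, $\lambda_e^t$ to its head, and $\varnothing$ to each leg. We write $C_v$ for the value of $C$ on the three partitions at the vertex $v$.
\end{defin}

\begin{thm}[\cite{AKMV,ORV,MNOP,LLLZ,MOOP}]\label{t:vertex}
There are signs $\epsilon_e$ and integers $f_e$, determined by $X$ and the choices above, such that \eqref{eq:DT} and \eqref{eq:GW} hold with
\begin{equation}\label{eq:Z}
Z_X=\sum_{(\lambda_e)}\ \prod_e(\epsilon_eQ_e)^{|\lambda_e|}q^{f_ec(\lambda_e)}\prod_vC_v .
\end{equation}
\end{thm}

\begin{rem}
The usual normalizations of the vertex contain further factors $q^{\pm c(\cdot)}$, which we have absorbed in the $f_e$. The values of $\epsilon_e$ and $f_e$ play no role below. We also recall from \cite{Ko} that the $n_{g,\beta}$ are integers, and that for each $\beta$ only finitely many of them are non-zero.
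\end{rem}

\subsection{Computing with polynomials}

A Laurent polynomial with integer coefficients has \emph{size at most $S$} if the absolute values of its exponents and the bit lengths of its coefficients are at most $S$. A rational function has size at most $S$ if it is a quotient of two such polynomials. The following facts are standard; see \cite{GG}.

\begin{lem}\label{l:alg}
Fix the number $N$ of variables. For inputs of size at most $S$, the following operations take time $S^{O(N)}$ and have outputs of size $S^{O(1)}$:
\begin{enumerate}
\item the sum or the product of $S$ rational functions, and the reduction of a rational function to lowest terms;
\item the determinant of an $S\times S$ matrix of Laurent polynomials;
\item for $N=1$, the expansion of a rational function of $q$ up to order $S$ at $q=0$, or up to order $S$ in $u$ at $q=e^{iu}$.
\end{enumerate}
\end{lem}

For instance, a determinant is found by evaluating it on a grid of integer points and interpolating.

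\section{A determinant for the partition function}\label{s:det}

We fix $L\geq1$ and consider partitions contained in the $L\times L$ square. The map
\[
\lambda\longmapsto I(\lambda)=\{\lambda_i+L-i:1\leq i\leq L\}
\]
identifies them with the $L$-element subsets of $\{0,\dots,2L-1\}$. By \cite[I.1.7]{Mac},
\begin{equation}\label{eq:compl}
I(\lambda^t)=\{2L-1-n:\ 0\leq n<2L,\ n\notin I(\lambda)\}.
\end{equation}
Summing along rows, we also have, up to additive constants that depend only on~$L$,
\begin{equation}\label{eq:add}
|\lambda|=\sum_{n\in I(\lambda)}n,\qquad c(\lambda)=\sum_{n\in I(\lambda)}\binom{n-L+1}{2}.
\end{equation}
In this section, $\propto$ denotes equality up to a non-zero factor in $\QQ(q^{1/2})$ that does not depend on the partitions.

\subsection{The vertex as a minor}

Let $(q)_k=(1-q)\cdots(1-q^k)$. We put
\[
x_n=q^{L-1/2-n},\qquad \varphi_n=\frac{q^{(2L-1/2)n}}{(q)_n},\qquad A_k=\frac{q^{(1/2+L)k}}{(q)_k},\qquad B_k=\frac{q^{(1/2-L)k}}{(q)_k},
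\]
with $A_k=B_k=0$ for $k<0$.

\begin{defin}\label{d:V}
The \emph{vertex matrix} $\sV$ has size $6L\times3L$. Its rows form three blocks, each indexed by $0\leq n<2L$. Its columns form two blocks, indexed by $0\leq l<2L$ and by $0\leq j<L$. Its entries are
\[
\sV=\begin{pmatrix}
(-1)^n\,\delta_{n+l,\,2L-1}&\quad 0\\[3pt]
\sum_{k\geq0}A_{l-k}B_{n-L-k}&\quad B_{n-j}\\[3pt]
\varphi_n\sum_{k\geq0}A_{l-k}\,x_n^{L+k}&\quad \varphi_n\,x_n^{\,j}
\end{pmatrix}.
\]
We denote by $[\lambda,\mu,\nu]$ the maximal minor formed by the rows $I(\lambda)$, $I(\mu)$ and $I(\nu)$ of the first, second and third block.
\end{defin}

We start with a form of the Cauchy--Vandermonde determinant. We write $\Delta(z)=\prod_{i<j}(z_i-z_j)$.

\begin{lem}\label{l:CV}
Consider the square matrix with rows
\[
\Bigl(\frac{u_a^L}{1-z_1u_a},\ \dots,\ \frac{u_a^L}{1-z_Lu_a},\ 1,\ u_a,\ \dots,\ u_a^{L-1}\Bigr),\qquad a=1,\dots,2L.
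\]
Its determinant is $\pm\Delta(u)\Delta(z)/\prod_{i,a}(1-z_iu_a)$, where the sign depends only on $L$.
\end{lem}

\begin{proof}
Multiply row $a$ by $\prod_i(1-z_iu_a)$. The columns become the values of $2L$ polynomials in $u$ of degree less than $2L$, so the determinant becomes $\pm\Delta(u)$ times the determinant of their coefficients. The first $L$ polynomials are divisible by $u^L$, and the others have lowest terms $1,u,\dots,u^{L-1}$. We are left with the determinant of the coefficients of the polynomials $\prod_{k\neq i}(1-z_ku)$, which is $\pm\Delta(z)$ by Cauchy's determinant formula.
\end{proof}

\begin{lem}\label{l:minor}
We have $C(\lambda,\mu,\nu)=[\lambda,\mu,\nu]\,/\,[\varnothing,\varnothing,\varnothing]$.
\end{lem}

\begin{proof}
Let $l_i$, $m_i$ and $n_i$ be the elements of $I(\lambda^t)$, $I(\mu)$ and $I(\nu)$ in decreasing order, and put $y_i=x_{n_i}$. By Euler's identity,
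\[
A(z)=\sum_kA_kz^k=\prod_{k\geq0}\frac1{1-q^{L+1/2+k}z},\qquad
B(w)=\sum_kB_kw^k=\prod_{k\geq0}\frac1{1-q^{-L+1/2+k}w}.
\]
The first $L$ letters of $\xi_\nu$ are the $y_i$. Since $x_{2L-1-n}=1/x_n$, equation \eqref{eq:compl} shows that the first $L$ letters of $\xi_{\nu^t}$ are the $x_n$ other than the $1/y_i$. The generating functions of the complete symmetric functions are therefore
\[
H(z)=\sum_kh_k(\xi_\nu)z^k=\frac{A(z)}{\prod_i(1-y_iz)},\qquad
\widetilde H(w)=\sum_kh_k(\xi_{\nu^t})w^k=B(w)\prod_i\Bigl(1-\frac w{y_i}\Bigr).
\]

Let $\Sigma$ be the sum over $\eta$ in the definition of $C$. The Jacobi--Trudi and Cauchy--Binet formulas give
\[
\Sigma=\det\Bigl(\sum_{k\geq0}h_{l_i-k}(\xi_\nu)\,h_{m_j-k}(\xi_{\nu^t})\Bigr)_{i,j=1}^L .
\]
The $(i,j)$ entry is the coefficient of $z^{l_i}w^{m_j}$ in $H(z)\widetilde H(w)/(1-zw)$. By Cauchy's determinant formula, $\Sigma$ is thus the coefficient of $\prod z_i^{l_i}\prod w_j^{m_j}$ in
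\begin{equation}\label{eq:gen}
\prod_iA(z_i)\prod_jB(w_j)\ \frac{\Delta(z)\,\Delta(w)\prod_{j,k}(1-w_j/y_k)}{\prod_{i,j}(1-z_iw_j)\prod_{i,k}(1-z_iy_k)} .
\end{equation}

We now apply Lemma~\ref{l:CV} with $u=(w_1,\dots,w_L,y_1,\dots,y_L)$, for which
\[
\Delta(u)=\pm\,\Delta(w)\,\Delta(y)\prod_ky_k^L\prod_{j,k}(1-w_j/y_k).
\]
Multiply the column of $z_i$ by $A(z_i)$ and the row of $w_j$ by $B(w_j)$. The determinant becomes $\pm\Delta(y)\prod y_k^L$ times \eqref{eq:gen}. Each $z_i$ occurs in one column only and each $w_j$ in one row only, so the coefficient can be extracted entry by entry.

The resulting entries are those of the last two row blocks of $\sV$, without the factors $\varphi_n$. Let $D$ be the minor of these two blocks with rows $I(\mu)$ and $I(\nu)$, with columns $l\in I(\lambda^t)$, and with all the columns $j$. We have shown that
\begin{equation}\label{eq:D}
D\propto\Sigma\cdot\Delta(y)\prod_k\varphi_{n_k}y_k^L .
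\end{equation}

Next, the Jacobi--Trudi formula gives $s_\nu(\xi_\varnothing)=q^{|\nu|/2}\det\bigl(1/(q)_{n_i-L+j}\bigr)$, where $1/(q)_k=0$ for $k<0$. For $n\geq0$, the ratio $(q)_n/(q)_{n-k}$ is a polynomial of degree exactly $k$ in $q^n$. Since $q^{n_k}=q^{L-1/2}/y_k$, we get
\[
s_\nu(\xi_\varnothing)\propto\Delta(q^{n_1},\dots,q^{n_L})\prod_k\frac{q^{n_k/2}}{(q)_{n_k}}
\propto\Delta(y)\prod_k\frac{q^{n_k/2}\,y_k^{1-L}}{(q)_{n_k}}
\propto\Delta(y)\prod_k\varphi_{n_k}y_k^L .
\]
Together with \eqref{eq:D}, this shows that $D\propto C(\lambda,\mu,\nu)$.

Finally, expand $[\lambda,\mu,\nu]$ along the rows of the first block. They remove the columns $2L-1-n$ with $n\in I(\lambda)$, and by \eqref{eq:compl} the columns $l\in I(\lambda^t)$ remain. The sign of the expansion is a constant times $\prod_{n\in I(\lambda)}(-1)^n$, and this product is cancelled by the entries. Hence $[\lambda,\mu,\nu]\propto D$. The constant is fixed by $C(\varnothing,\varnothing,\varnothing)=1$.
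\end{proof}

\subsection{Gluing}

Let $\sV^{\oplus\sv}$ be the block diagonal matrix with one copy of $\sV$ for each vertex. Its rows are indexed by the pairs $(h,n)$, where $h$ is a half-edge and $0\leq n<2L$. We denote by $\delta_{h,n}$ the corresponding unit row vectors of length $6L\sv$, and we introduce an auxiliary variable $t_e$ for each edge.

\begin{defin}
The \emph{gluing matrix} $\sG$ has the following rows. A leg $h$ contributes the rows $\delta_{h,n}$ with $0\leq n<L$. An edge $e$ with tail $h$ and head $h'$ contributes the rows
\[
t_e\,(-\epsilon_eQ_e)^n\,q^{f_e\binom{n-L+1}{2}}\,\delta_{h,n}+\delta_{h',\,2L-1-n},\qquad 0\leq n<2L.
\]
There are $L(3\sv-2\se)+2L\se=3L\sv$ rows in all.
\end{defin}

\begin{thm}\label{t:det}
Let $Z_X^{(L)}$ be the sum \eqref{eq:Z} restricted to partitions contained in the $L\times L$ square, with the $Q_e$ regarded as independent variables. Then
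\begin{equation}\label{eq:det}
\Bigl[\prod_et_e^L\Bigr]\det\bigl(\sG\,\sV^{\oplus\sv}\bigr)=\gamma\,\prod_eQ_e^{L(L-1)/2}\cdot Z_X^{(L)},
\end{equation}
where the brackets denote extraction of a coefficient and $\gamma\in\QQ(q^{1/2})$ is non-zero.
\end{thm}

\begin{proof}
By the Cauchy--Binet formula, the determinant is a sum over collections $(I_h)$ of subsets of $\{0,\dots,2L-1\}$. Each term is the product of a maximal minor of $\sG$ and a maximal minor of $\sV^{\oplus\sv}$.

The minor of $\sG$ vanishes unless $I_h=I(\varnothing)$ on each leg and $I_{h'}=\{2L-1-n:n\notin I_h\}$ on each edge. In that case its degree in $t_e$ is $|I_h|$. The coefficient in \eqref{eq:det} thus selects the collections in which every set has $L$ elements. By \eqref{eq:compl}, these are exactly the collections $I_h=I(\lambda_e)$, $I_{h'}=I(\lambda_e^t)$.

For such a collection, the minor of $\sV^{\oplus\sv}$ is proportional to $\prod_vC_v$ by Lemma~\ref{l:minor}. In the minor of $\sG$ we regroup the columns according to edges and legs. This permutes blocks of $L$ columns in a way that does not depend on the partitions, so it costs a constant sign. A leg then contributes $1$. An edge contributes
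\[
\prod_{n\in I(\lambda_e)}t_e(-\epsilon_eQ_e)^nq^{f_e\binom{n-L+1}{2}}
\]
times the sign of the permutation that lists $I(\lambda_e)$ in increasing order and then its complement in decreasing order. This sign is a constant times $\prod_{n\in I(\lambda_e)}(-1)^n$. By \eqref{eq:add}, we obtain the edge weight of \eqref{eq:Z}, multiplied by $t_e^LQ_e^{L(L-1)/2}$ and by a non-zero constant.
\end{proof}

\subsection{The algorithm}

We can now prove our first main result.

\begin{thm}\label{t:main}
Let $X$ be a smooth quasi-projective toric Calabi--Yau threefold. The rational functions $Z_\beta$ and the integers $n_{g,\beta}$, for all $\beta$ of degree at most $d$ and all $g$, can be computed in time $O_X(d^{O(\se)})$. The invariants of $X$ are computable in polynomial time.
\end{thm}

\begin{proof}
Take $L=d$. Then $Z_X$ and $Z_X^{(L)}$ agree up to total degree $d$ in the $Q_e$.

The entries of $(q)_{2L}^2\,\sG\,\sV^{\oplus\sv}$ are Laurent polynomials with integer coefficients in the $2\se+1$ variables $q^{1/2}$, $Q_e$, $t_e$. Each is a sum of $O(L)$ terms, and each term is a monomial times a product of $O(L)$ binomials $1-q^k$. All exponents are $O_X(L^2)$, so the entries have size $O_X(L^2)$. By Lemma~\ref{l:alg}, the determinant is computed in time $O_X(d^{O(\se)})$ and has polynomial size.

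Extract the coefficient \eqref{eq:det} and divide it by its lowest term in the $Q_e$. Since $Z_X^{(L)}$ has constant term $1$, this gives $Z_X^{(L)}=1+Y/y$. Here $y\in\mathbb Z[q^{\pm1/2}]$ and $Y\in\mathbb Z[q^{\pm1/2}][Q_e]$ have polynomial size, and $Y$ vanishes when all $Q_e$ do. Up to total degree $d$,
\[
F:=\log Z_X=\sum_{j=1}^d\frac{(-1)^{j-1}Y^j}{j\,y^j},
\]
which is computed within the same bound. Collecting monomials according to their curve class gives $Z_\beta$ and the coefficients $F_\beta$ of $F$.

With $\mu$ the M\"obius function, inverting \eqref{eq:GV} yields
\[
\sum_{g,\beta}n_{g,\beta}\,(2-q-q^{-1})^{g}\,Q^\beta=(2-q-q^{-1})\sum_{k\geq1}\frac{\mu(k)}k\,F(q^k,Q^k).
\]
Only $k\leq d$ contributes in degree at most $d$. The coefficient of $Q^\beta$ is a Laurent polynomial in $q$ of polynomial size. Writing it in powers of $2-q-q^{-1}$ is a triangular linear problem of polynomial size, whose solution gives all the $n_{g,\beta}$.

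Finally, $\GW_{g,\beta}$ is a coefficient of $F_\beta(e^{iu})$, and $\DT_{n,\beta}$ is obtained from the expansion of $Z_\beta$ at $q=0$ through \eqref{eq:DT}. The poles of these functions have order polynomial in $d$. Only polynomially many terms of each series are therefore needed, and Lemma~\ref{l:alg} applies.
\end{proof}

\begin{rem}
Open amplitudes are obtained in the same way. To put a partition $\mu$ on a leg $h$, take $L\geq|\mu|$ and use the rows $\delta_{h,n}$ with $n\in I(\mu)$. The constant $\gamma$ does not change. The running time is polynomial in $d$ and in the sizes of the partitions on the legs.
\end{rem}

\section{Pole analysis of the refined sums}\label{s:pole}

We turn to the refined theory. From now on $q_1,q_2$ are independent variables, and
\[
p=q_1q_2,\qquad P=(1-q_1)(1-q_2).
\]
For a Laurent polynomial $T=\sum n_ww$, where $w$ runs over monomials and $n_w\in\mathbb Z$, we put $T^*=\sum n_ww^{-1}$ and
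\[
\Lambda[T]=\prod_w(1-w)^{n_w}.
\]
We use this only when the constant term of $T$ is non-negative. If it is positive, then $\Lambda[T]=0$. Note that $pP^*=P$.

\subsection{Instanton sums}

To variables $a_1,\dots,a_r$ and partitions $\lambda_1,\dots,\lambda_r$ we attach
\[
W=\sum_\alpha a_\alpha,\qquad V=\sum_\alpha\ \sum_{(i,j)\in\lambda_\alpha}a_\alpha\,q_1^{j-1}q_2^{i-1}.
\]
The monomials $x\in V$ are the \emph{weights} of the boxes. For two such pairs we put
\[
N(W,V;W',V')=WV'^*+pW'^*V-PVV'^*.
\]
This Laurent polynomial has non-negative coefficients. Moreover, $N(W,V;W,V)$ is the character of the cotangent space to the moduli space $M(r,k)$ of framed sheaves at an isolated fixed point, where $k=\sum|\lambda_\alpha|$, so it has no constant term. See \cite{NY1,CO} for both facts.

\begin{defin}\label{d:Nek}
Fix $r,\ell\geq1$ and variables $a_{i\alpha}$, with $0\leq i\leq\ell+1$ and $1\leq\alpha\leq r$. For $\bk=(k_1,\dots,k_\ell)$ we define
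\[
Z^{(r)}_{\bk}(a)=\sum\Lambda\Bigl[\sum_{i=0}^{\ell}N(W_i,V_i;W_{i+1},V_{i+1})-\sum_{i=1}^{\ell}N(W_i,V_i;W_i,V_i)\Bigr].
\]
The sum is over partitions $\lambda_{i\alpha}$, $1\leq i\leq\ell$, with $\sum_\alpha|\lambda_{i\alpha}|=k_i$, and $V_0=V_{\ell+1}=0$.
\end{defin}

\begin{rem}
These are the coefficients of the $K$-theoretic partition function of the conformal linear quiver $U(r)^\ell$, with all masses absorbed in the $a_{i\alpha}$. Up to an explicit product and a change of variables, their generating series is the refined partition function of the threefold whose toric polygon is an $(\ell+1)\times r$ rectangle \cite{IKV,Ta,FOS}. We will use only Definition~\ref{d:Nek}.
\end{rem}

\subsection{A larger family of sums}

For a rational function $f(x)$, let
\begin{equation}\label{eq:I}
I_k(a_1,\dots,a_r;f)=\sum_{\sum|\lambda_\alpha|=k}\Lambda[PVV^*-WV^*]\prod_{x\in V}f(x).
\end{equation}
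This is symmetric in the $a_\alpha$, which we call the \emph{generators}. Individual terms have poles when a ratio of generators is a monomial in $q_1,q_2$. We first show that these poles cancel.

\begin{lem}\label{l:reg}
Let $f(x)=g(x)/\prod_\beta(1-x/b_\beta)$, where $g$ is a Laurent polynomial. Then
\[
I_k(a;f)\prod_{\alpha,\beta}\ \prod_{\substack{m,n\geq1\\ mn\leq k}}\bigl(1-a_\alpha q_1^{m-1}q_2^{n-1}/b_\beta\bigr)
\]
is a polynomial over $\QQ(q_1,q_2)$ in the $a_\alpha^{\pm1}$, the $b_\beta^{-1}$ and the coefficients of $g$.
\end{lem}

\begin{proof}
The weights of $V$ are distinct, and $a_\alpha q_1^{m-1}q_2^{n-1}$ can occur only if $mn\leq k$. The expression is therefore a polynomial in the $b_\beta^{-1}$. Expanding in these variables, we see that it suffices to prove
\[
\sum\frac{\Lambda[pW^*V]}{\Lambda[N(W,V;W,V)]}\,G(V)\ \in\ \QQ(q_1,q_2)[a^{\pm1}]
\]
for every symmetric Laurent polynomial $G$ in $k$ variables.

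Recall that $M(r,k)$ parametrizes stable ADHM data $(B_1,B_2,\iota,\jmath)$. The map $\jmath:V\to W$ is a section of a vector bundle whose dual has character $pW^*V$. By localization \cite{NY1}, the sum is the equivariant Euler characteristic of the Koszul complex of $\jmath$, multiplied by the tautological class $G(V)$.

The cohomology of this complex is supported on $\{\jmath=0\}$. This is the Quot scheme of length $k$ quotients of $\mathcal O_{\CC^2}^{\oplus r}$, which is proper over $\Sym^k\CC^2$. The sum is thus a combination of characters of finitely generated equivariant modules over $\CC[\Sym^k\CC^2]$. The torus of the $a_\alpha$ acts trivially on this ring, so the denominators involve only $q_1$ and $q_2$.
\end{proof}

We say that $f$ is \emph{admissible} if it has no pole at any $a_\alpha q_1^iq_2^j$ with $i,j\geq0$. By Lemma~\ref{l:reg}, $I_k(a;f)$ makes sense for arbitrary non-zero generators and admissible $f$. It depends regularly on $a$, $b$ and $g$ as long as the factors in the lemma do not vanish.

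For admissible $f$ we have
\begin{equation}\label{eq:drop}
I_k\bigl(a_1,\dots,a_r;(1-a_r/x)f\bigr)=I_k(a_1,\dots,a_{r-1};f).
\end{equation}
Indeed, for independent generators the extra factor kills the terms with $\lambda_r\neq\varnothing$, and it cancels $\Lambda[-a_rV^*]$ in the others. The general case follows by specialization.

Now fix $m,n\geq1$ with $mn\leq k$. Let $\rho$ be the rectangle with $n$ rows of length $m$, and let $V_\rho$ be the value of $V$ when $\lambda_1=\rho$ and the other partitions are empty. We put
\[
a'=a_1q_1^m,\qquad a''=a_1q_2^n,\qquad c=a_1q_1^mq_2^n,
\]
so that $PV_\rho=a_1-a'-a''+c$.

\begin{lem}\label{l:stack}
Let the $a_\alpha$ be independent and let $f$ be admissible. The terms of \eqref{eq:I} with $\lambda_1\supseteq\rho$ add up to
\[
\Lambda[PV_\rho V_\rho^*-WV_\rho^*]\prod_{x\in V_\rho}f(x)\cdot I_{k-mn}(a',a'',a_2,\dots,a_r;\tilde f),
\]
where
\[
\tilde f(x)=f(x)\,(1-c/x)\,\Lambda[PV_\rho^*x]=f(x)\,\frac{(1-c/x)(1-px/a_1)(1-px/c)}{(1-px/a')(1-px/a'')}.
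\]
\end{lem}

\begin{proof}
Write $V=V_\rho+U$ and $\widetilde W=a'+a''+a_2+\dots+a_r$. Then
\begin{equation}\label{eq:split}
PVV^*-WV^*=(PV_\rho V_\rho^*-WV_\rho^*)+(PUU^*-\widetilde WU^*+cU^*)+PV_\rho^*U .
\end{equation}
So the summands agree formally, and we have to compare the ranges of summation.

The new poles $a'/p$ and $a''/p$ of $\tilde f$ are each $a_1$ times a monomial with a negative exponent, so $\tilde f$ is admissible. We may therefore replace the generator $a''$ by $ta''$, keep $\tilde f$ fixed, and let $t\to1$. For generic $t$, formula \eqref{eq:I} applies.

Let $\lambda',\lambda''$ be the partitions attached to $a'$ and $ta''$, and let $U'$ and $tU''$ be the sums of their weights. Since $c=a'q_2^n$, the factor $1-c/x$ kills all terms in which $\lambda'$ has more than $n$ rows. For the other terms, put $\mu_i=m+\lambda'_i$ for $1\leq i\leq n$.

The factors $f(x)\Lambda[PV_\rho^*x]$ are regular at $t=1$. The remaining factor is $\Lambda$ of the middle term of \eqref{eq:split}, deformed by $t$. Its monomials that depend on $t$ but not on $a_2,\dots,a_r$ are those of
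\[
t\,U'^*(PU''-a'')\qquad\text{and}\qquad t^{-1}U''^*(PU'-a'+c).
\]
The exponent of $q_2$ is at most $n-1$ in $U'$, and at least $n$ in $U''$ and in $a''$. Hence no monomial of the first expression becomes $1$ at $t=1$. In the second,
\[
PU'-a'+c=a_1(q_2-1)\sum_{i=1}^nq_1^{\mu_i}q_2^{i-1}.
\]
The only monomial here that can be a weight of $U''$ is $a_1q_1^{\mu_n}q_2^n$. It has coefficient $+1$, and it is a weight of $U''$ exactly when $\lambda''_1>\mu_n$.

If $\lambda''_1>\mu_n$, the term therefore contains the factor $1-t^{-1}$ and tends to $0$. If $\lambda''_1\leq\mu_n$, then $(\mu_1,\dots,\mu_n,\lambda''_1,\lambda''_2,\dots)$ is a partition containing $\rho$, and the term tends to the value prescribed by \eqref{eq:split}. Every partition containing $\rho$ arises exactly once in this way.
\end{proof}

\subsection{Residues}

We first treat a single node. Let $f$ be a rational function whose coefficients do not depend on the $a_\alpha$, and put
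\[
J_k(a;f)=\sum_{\sum|\lambda_\alpha|=k}\frac{\prod_{x\in V}f(x)}{\Lambda[N(W,V;W,V)]}=I_k\Bigl(a;\frac{f(x)}{\prod_\beta(1-px/a_\beta)}\Bigr).
\]

\begin{lem}\label{l:res}
Among the divisors on which some $a_\beta/a_\alpha$ equals a monomial in $q_1,q_2$, the function $J_k$ can have poles only along $a_\beta=a_\alpha q_1^mq_2^n$ with $m,n\geq1$ and $mn\leq k$. These poles are at most simple, and
\[
\lim_{a_2\to c}\Bigl(1-\frac c{a_2}\Bigr)J_k(a;f)=R\cdot J_{k-mn}(a',a'',a_3,\dots,a_r;f),
\]
where
\[
R=\lim_{a_2\to c}\Bigl(1-\frac c{a_2}\Bigr)\frac{\prod_{x\in V_\rho}f(x)}{\Lambda[N(W,V_\rho;W,V_\rho)]}.
\]
\end{lem}

\begin{proof}
The location and the order of the poles follow from Lemma~\ref{l:reg}, in which the $b_\beta$ are the $a_\beta/p$ together with the non-zero poles of $f$.

For the residue, let $b$ be a new variable, let $f_0(x)=f(x)/\prod_{\beta\neq2}(1-px/a_\beta)$, and consider
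\[
\Phi(a,b)=\Bigl(1-\frac{c}{pb}\Bigr)\,I_k\Bigl(a;\frac{f_0(x)}{1-x/b}\Bigr).
\]
On the locus $\{a_2=c,\ b=c/p\}$, the only factor of Lemma~\ref{l:reg} that vanishes identically is $1-c/(pb)$, and we have removed it. So $\Phi$ is regular at the generic point of this locus. We compute its value there in two ways.

Restricting first to $b=a_2/p$ gives the left-hand side of the statement.

Now restrict first to $b=c/p$, with $a_2$ generic. Since $c/p$ is the weight of the corner box of $\rho$, only the terms with $\lambda_1\supseteq\rho$ survive, and we can apply Lemma~\ref{l:stack}. In $\tilde f$, the factor $1-px/c$ cancels $1-x/b$, and $1-px/a_1$ cancels one denominator of $f_0$. We get a prefactor, which tends to $R$ as $a_2\to c$, times
\[
I_{k-mn}\biggl(a',a'',a_2,\dots,a_r;\ \frac{(1-c/x)\,f(x)}{(1-px/a')(1-px/a'')\prod_{\beta\geq3}(1-px/a_\beta)}\biggr).
\]
The function in this expression remains admissible at $a_2=c$. At that point \eqref{eq:drop} removes the generator $a_2$ together with the factor $1-c/x$. What is left is $J_{k-mn}(a',a'',a_3,\dots,a_r;f)$.
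\end{proof}

We can now describe all the poles of the instanton sums. We denote by $\boldsymbol e_i$ the $i$-th unit vector.

\begin{thm}\label{t:pole}
As a rational function of the non-zero variables $a_{i\alpha}$ over $\QQ(q_1,q_2)$, the sum $Z^{(r)}_{\bk}$ has at most simple poles, along the divisors
\begin{equation}\label{eq:div}
a_{i\beta}=a_{i\alpha}q_1^mq_2^n,\qquad 1\leq i\leq\ell,\quad\alpha\neq\beta,\quad m,n\geq1,\quad mn\leq k_i .
\end{equation}
On such a divisor,
\begin{equation}\label{eq:res}
\Bigl(1-\frac{a_{i\alpha}q_1^mq_2^n}{a_{i\beta}}\Bigr)Z^{(r)}_{\bk}(a)=R^{mn}_{i\alpha\beta}(a)\,Z^{(r)}_{\bk-mn\boldsymbol e_i}(\hat a).
\end{equation}
Here $\hat a$ is obtained from $a$ by replacing $(a_{i\alpha},a_{i\beta})$ with $(a_{i\alpha}q_1^m,a_{i\alpha}q_2^n)$, and
\[
R^{mn}_{i\alpha\beta}=\Lambda\bigl[1+W_{i-1}V_\rho^*+pW_{i+1}^*V_\rho-N(W_i,V_\rho;W_i,V_\rho)\bigr],
\]
where $\rho$ is attached to $a_{i\alpha}$ and the argument of $\Lambda$ is restricted to the divisor.
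\end{thm}

\begin{proof}
The characters $N$ have non-negative coefficients. The denominators in Definition~\ref{d:Nek} therefore involve only $q_1$, $q_2$ and ratios of variables at a single node $i$, with $1\leq i\leq\ell$.

Fix $i$ and the partitions at all other nodes, and put $S_j=W_j-PV_j$. The factors that involve node $i$, summed over the partitions at that node, are
\[
\Lambda[W_iV_{i+1}^*+pW_i^*V_{i-1}]\ J_{k_i}(a_{i1},\dots,a_{ir};f),\qquad f(x)=\Lambda[S_{i-1}/x+pxS_{i+1}^*].
\]
Lemma~\ref{l:res} gives the location and the order of the poles, and the residue of $J_{k_i}$.

On the divisor \eqref{eq:div}, the character attached to $\hat a$ at node $i$ is $\widehat W_i=W_i-PV_\rho$. Consequently
\[
\Lambda[W_iV_{i+1}^*+pW_i^*V_{i-1}]\prod_{x\in V_\rho}f(x)=\Lambda[\widehat W_iV_{i+1}^*+p\widehat W_i^*V_{i-1}]\ \Lambda[W_{i-1}V_\rho^*+pW_{i+1}^*V_\rho].
\]
The first factor on the right is the one that occurs in $Z^{(r)}_{\bk-mn\boldsymbol e_i}(\hat a)$, and the second does not depend on the partitions. Summing over the other nodes gives \eqref{eq:res}. The term $1$ in $R^{mn}_{i\alpha\beta}$ removes the single monomial of $N(W_i,V_\rho;W_i,V_\rho)$ that becomes trivial on the divisor.
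\end{proof}

\section{The refined recursion}\label{s:rec}

To recover $Z^{(r)}_{\bk}$ from its residues, we restrict it to a curve along which it stays bounded at both ends. As in the treatment of Virasoro blocks in \cite{CCY}, we move all the nodes at once.

\subsection{Behaviour at infinity}

Let $r\geq2$. We denote by $a[s]$ the point obtained from $a$ by multiplying $a_{ir}$ by $s$ for every $0\leq i\leq\ell+1$. We write $\bar a$ for the variables $a_{i\alpha}$ with $\alpha<r$, and we put $b_i=a_{ir}$ and $\pi_i=\prod_{\alpha<r}a_{i\alpha}$.

\begin{lem}\label{l:inf}
The function $s\mapsto Z^{(r)}_{\bk}(a[s])$ is regular at $0$ and at $\infty$. Its value at $\infty$ is
\[
G^{(r)}_{\bk}(\bar a,b)=\sum_{\bu+\bv=\bk}Z^{(r-1)}_{\bv}(\bar a)\,Z^{(1)}_{\bu}(b)\prod_{i=1}^\ell\Bigl(\frac{b_{i-1}}{b_i}\Bigr)^{v_i}\Bigl(\frac{\pi_i}{\pi_{i+1}}\Bigr)^{u_i}.
\]
\end{lem}

\begin{proof}
Write $W_i=\overline W_i+sb_i$ and $V_i=\overline V_i+sU_i$, where $\overline V_i$ has $v_i$ boxes and $U_i$ has $u_i$ boxes. The argument of $\Lambda$ in Definition~\ref{d:Nek} is $T_0+sT_++s^{-1}T_-$. Here $T_0$ is the sum of the corresponding arguments in ranks $r-1$ and $1$, and modulo multiples of $P$,
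\begin{align*}
T_+&\equiv\sum_{i=1}^\ell\bigl((b_{i-1}-b_i)\overline V_i^*+p(\overline W_{i+1}-\overline W_i)^*U_i\bigr),\\
T_-&\equiv\sum_{i=1}^\ell\bigl((\overline W_{i-1}-\overline W_i)U_i^*+p(b_{i+1}^{-1}-b_i^{-1})\overline V_i\bigr).
\end{align*}
In both $T_+$ and $T_-$ the coefficients add up to zero.

For any $T=\sum n_ww$ with $\sum n_w=0$, the function $\Lambda[sT]$ tends to $1$ as $s\to0$, and to $\det T=\prod w^{n_w}$ as $s\to\infty$. This proves regularity at both ends. Multiples of $P$ have $\det=1$, so $\det T_+$ is the product that appears in the statement.
\end{proof}

\subsection{Closing the recursion}

By Theorem~\ref{t:pole}, the poles of $s\mapsto Z^{(r)}_{\bk}(a[s])$ are simple, and they lie among the distinct points
\[
\sigma=\frac{a_{i\alpha}}{a_{ir}}\,(q_1^mq_2^n)^{\pm1},\qquad 1\leq i\leq\ell,\quad\alpha<r,\quad mn\leq k_i .
\]
Let $\varrho_\sigma=\lim_{s\to\sigma}(1-s/\sigma)Z^{(r)}_{\bk}(a[s])$. For the lower sign, $\varrho_\sigma$ is the right-hand side of \eqref{eq:res} for the pair $(r,\alpha)$, evaluated at $a[\sigma]$. For the upper sign, it is minus the right-hand side for the pair $(\alpha,r)$. In both cases $a[\sigma]$ is a generic point of the divisor, and $\varrho_\sigma$ involves only a smaller instanton number.

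\begin{lem}\label{l:rec}
For $r\geq2$,
\begin{equation}\label{eq:rec}
Z^{(r)}_{\bk}(a)=G^{(r)}_{\bk}(\bar a,b)+\sum_\sigma\frac{\varrho_\sigma}{1-1/\sigma}.
\end{equation}
For $r=2$ we also have
\begin{equation}\label{eq:sum}
G^{(2)}_{\bk}(\bar a,b)-G^{(2)}_{\bk}(b,\bar a)=-\sum_\sigma\varrho_\sigma .
\end{equation}
If $\bk\neq0$, then \eqref{eq:sum} determines $Z^{(1)}_{\bk}$ from the functions $Z^{(1)}_{\bu}$ and $Z^{(2)}_{\bu}$ with $\bu\leq\bk$ and $\bu\neq\bk$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:inf}, the partial fraction expansion in $s$ is
\[
Z^{(r)}_{\bk}(a[s])=G^{(r)}_{\bk}(\bar a,b)+\sum_\sigma\frac{\varrho_\sigma}{1-s/\sigma}.
\]
At $s=1$ this is \eqref{eq:rec}. For $r=2$, the function is symmetric under $\bar a\leftrightarrow b$ and is invariant under a common rescaling of $\bar a$ and $b$. Its value at $s=0$ is thus $G^{(2)}_{\bk}(b,\bar a)$, which gives \eqref{eq:sum}.

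The terms of \eqref{eq:sum} that contain $Z^{(1)}_{\bk}$ add up to
\begin{equation}\label{eq:top}
Z^{(1)}_{\bk}(b)\,\delta(\bar a)-Z^{(1)}_{\bk}(\bar a)\,\delta(b),\qquad
\delta(b)=\prod_{i=1}^\ell\Bigl(\frac{b_i}{b_{i+1}}\Bigr)^{k_i}-\prod_{i=1}^\ell\Bigl(\frac{b_{i-1}}{b_i}\Bigr)^{k_i}.
\end{equation}
Hence \eqref{eq:top} is known from smaller instanton numbers. It is a Laurent polynomial in $\bar a$ and $b$, because in rank one the denominators involve only $q_1$ and $q_2$.

Let $i$ be the first and $j$ the last index at which $\bk$ is non-zero, and specialize $\bar a_{i-1}=\bar a_i$. Since $V_{i-1}=0$, every term of $Z^{(1)}_{\bk}(\bar a)$ contains the factor $1-\bar a_{i-1}/\bar a_i$, so this function vanishes. On the other hand $\delta(\bar a)$ remains non-zero, because only the first of its two monomials contains $\bar a_{j+1}$. Dividing \eqref{eq:top} by $\delta(\bar a)$ gives $Z^{(1)}_{\bk}(b)$.
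\end{proof}

Our second main result follows. We write $|\bk|=\sum k_i$.

\begin{thm}\label{t:ref}
Fix $r$ and $\ell$. Then $Z^{(r)}_{\bk}$, as a rational function of $q_1$, $q_2$ and the $a_{i\alpha}$, can be computed in time polynomial in $|\bk|$.
\end{thm}

\begin{proof}
We first bound the size of the answer. Put $K=|\bk|$. Definition~\ref{d:Nek} has $2^{O(K)}$ terms. Each is a quotient of products of $O(K)$ binomials, taken from a list of $O(K^2)$ binomials whose exponents are $O(K)$. So there is a common denominator with $O(K^3)$ binomial factors, and $Z^{(r)}_{\bk}$ has size $O(K^4)$. By Lemma~\ref{l:alg}, it also has polynomial size in lowest terms.

Now go through the at most $(K+1)^\ell$ vectors $\bu\leq\bk$ in order of increasing $|\bu|$, starting from $Z_0=1$ in every rank. For each $\bu$, compute $Z^{(1)}_{\bu}$ from \eqref{eq:sum}. Then compute the functions of ranks $2,\dots,\max(r,2)$ in turn from \eqref{eq:rec}. Store every result in lowest terms.

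Each step combines polynomially many functions. These are explicit products of $O(K)$ binomials, and stored functions in which monomials with exponents $O(K)$ have been substituted for the variables. The substitutions in \eqref{eq:res} are legitimate: $\hat a$ is a generic point of a divisor $\hat a_{i\alpha}/\hat a_{i\beta}=q_1^mq_2^{-n}$, which is not among the poles \eqref{eq:div}. The specialization in \eqref{eq:top} is made after reduction to lowest terms.

By Lemma~\ref{l:alg}, a step takes time polynomial in $K$ and in the size of the stored functions. By the first paragraph, this size is polynomial in $K$ throughout.
\end{proof}

\begin{rem}
Limits of these rational functions are then also computed in polynomial time. This covers the theories obtained by decoupling matter. It also covers the four-dimensional partition functions, which arise by writing every variable as $e^{\varepsilon y}$ and taking the leading term in $\varepsilon$.
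\end{rem}

\section{Some examples}\label{s:ex}

\subsection{The vertex matrix for $L=1$}

Definition~\ref{d:V} gives
\[
\sV=\begin{pmatrix}
0&1&0\\
-1&0&0\\[2pt]
0&0&1\\
1&\frac{q^{3/2}}{1-q}&\frac{q^{-1/2}}{1-q}\\[4pt]
q^{1/2}&\frac{q}{1-q}&1\\[2pt]
\frac q{1-q}&\frac{q^{1/2}(1-q+q^2)}{(1-q)^2}&\frac{q^{3/2}}{1-q}
\end{pmatrix}.
\]
Rows $1,3,5$ give $[\varnothing,\varnothing,\varnothing]=q^{1/2}$. Replacing any one of them by the next row gives $q/(1-q)$, so a single box has weight $q^{1/2}/(1-q)$ on each of the three half-edges. Rows $2,4,6$ give the familiar value
\[
C(\square,\square,\square)=\frac{1-q+q^2-q^3+q^4}{q^{1/2}(1-q)^3}.
\]

\subsection{Resolutions of $\CC^3/(\mathbb Z_N\times\mathbb Z_N)$}

Here the toric polygon is a triangle of side $N$, and the mirror curve has genus $(N-1)(N-2)/2$. Every toric crepant resolution has $\sv=N^2$ fixed points. For each quasi-projective resolution, the invariants up to degree $d$, in all genera, are contained in one determinant of size $3N^2d$.

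\subsection{One instanton in rank two}

Take $\ell=1$, $r=2$ and $k_1=1$, and write $a_i=a_{i1}$ and $b_i=a_{i2}$. Put
\[
z(a)=\frac{(1-a_0/a_1)(1-pa_1/a_2)}{P},\qquad \tilde z(a)=\frac{(1-pa_0/a_1)(1-a_1/a_2)}{1-p}.
\]
The two terms of Definition~\ref{d:Nek} have poles at $s=a_1/b_1$, which cancel. The remaining poles are $\sigma=pa_1/b_1$ and $\sigma=a_1/(pb_1)$, where $\varrho_\sigma$ equals $-z(a)\tilde z(b)$ and $z(b)\tilde z(a)$ respectively. Equation \eqref{eq:sum} reads
\[
Z^{(1)}_1(b)\,\delta(a)-Z^{(1)}_1(a)\,\delta(b)=z(a)\tilde z(b)-z(b)\tilde z(a),\qquad \delta(a)=\frac{a_1}{a_2}-\frac{a_0}{a_1}.
\]
At $a_0=a_1$ we have $Z^{(1)}_1(a)=z(a)=0$ and $\tilde z(a)=-\delta(a)$. The recursion thus returns $Z^{(1)}_1(b)=z(b)$, in agreement with Definition~\ref{d:Nek}.

\end{document}
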